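\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmW}{Theorem \ref{th:warped}}
\newtheorem*{thmL}{Theorem \ref{th:lor}}
\newtheorem*{thmR}{Theorem \ref{th:met}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\met}{\mathsf d}
\newcommand{\e}{\mathsf e}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\TMCP}{\mathsf{TMCP}}

\title{The full curvature-dimension condition for generalized cones\\ and warped products over $\CD$ spaces}
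\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calisti, Ketterer and S\"amann proved that generalized cones over essentially nonbranching $\CD$ spaces satisfy the (timelike) measure contraction property, and conjectured the full (timelike) curvature-dimension condition. We prove this condition for the same class of fibers, in both signatures. For Lorentzian cones we allow every exponent $p\in(0,1)$ and nonsmooth warping functions, and we weaken the curvature assumption on the fiber to one that is necessary for smooth warping functions. We also treat warped products whose base is a complete Riemannian manifold or a globally hyperbolic spacetime of any dimension. The proof constructs upper barriers for the Jacobian of an optimal transport from needles in the fiber and second derivatives along the base.
\end{abstract}

\tableofcontents

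\section{Introduction}

Warped products turn a curvature bound for one space into a curvature bound for a larger one. Euclidean cones, spherical suspensions, FLRW cosmologies and the Schwarzschild solution all arise in this way. The construction makes sense when the fiber is a metric measure space $(X,\met,\m)$. Given a base manifold $B$, a warping function $f$ and $N>1$, we write $B\times_f^NX$ for the warped product with reference measure
\[
\n=f^N\,\vol_B\otimes\m .
\]
If the base is an interval $I$ with metric $\pm dt^2$, one obtains the \emph{generalized cone} ${}^\pm I\times^N_fX$. For the negative sign it belongs to the synthetic Lorentzian framework of Kunzinger--S\"amann \cite{KS18}. Sectional curvature bounds for such spaces were established by Alexander--Bishop \cite{AB04} and by Alexander--Graf--Kunzinger--S\"amann \cite{AGKS23}.

For Ricci curvature, the relevant notions are the condition $\CD$ of Lott--Villani and Sturm \cite{LV09,Stu06} and its timelike counterpart $\TCD_p$ of Cavalletti--Mondino and Braun \cite{CM24,Bra23}. In positive signature, Bacher--Sturm \cite{BS11} treated cones over weighted Riemannian manifolds, and Ketterer \cite{Ket13} treated warped products with smooth Finsler fibers. Ketterer \cite{Ket15,Ket25} also settled the case of compact $\RCD$ fibers over a one-dimensional base, using the linearity of the Laplacian. For general essentially nonbranching $\CD$ fibers, Calisti--Ketterer--S\"amann \cite[Thms.\ 5.2 and 5.6]{CKS25} obtained the weaker measure contraction properties $\TMCP$ and $\MCP$, and conjectured that $\TCD$ and $\CD$ hold. More recently, Ketterer \cite[Thms.\ 1.2 and 1.3]{Ket26} proved the entropic timelike condition when the fiber is a Ricci limit space, and extended timelike measure contraction to nonsmooth warping functions. The case of $\CD$ fibers is recorded there as a conjecture.

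The question we answer is whether the full condition passes from the fiber to the warped product when the fiber has neither a linear Laplacian nor smooth approximations. It does, as long as the fiber is essentially nonbranching.

\subsection*{Main results and structure of the article}

Section \ref{sec:prelim} collects the facts we use about optimal transport and localization. Section \ref{sec:model} introduces warped products and their smooth model $B\times_f\R$. Its curvature enters through the quadratic form
\begin{equation}\label{eq:R}
\mathcal R(v,\zeta)=\Ric_B(v,v)-N\frac{\nabla^2f(v,v)}{f}+\Big[(N-1)\big(\eta-g_B(\nabla f,\nabla f)\big)-f\Delta f\Big]\zeta^2
\end{equation}
on $TB\times\R$. In Section \ref{sec:nb} we prove that the warped product is essentially nonbranching, together with a contraction estimate. Section \ref{sec:main} contains the main argument and leads to the following result.

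\begin{thmW}[From $X$ to $B\times^N_fX$]
Let $X$ be an essentially nonbranching $\CD(\eta(N-1),N)$ space, $N>1$. Let $\dim B=d\geq1$ and let $f:B\to(0,\infty)$ be smooth.
\begin{itemize}
\item[$(+)$] If $B$ is a complete Riemannian manifold and $\mathcal R(v,\zeta)\geq K(g_B(v,v)+f^2\zeta^2)$ for all $(v,\zeta)$, then $B\times_f^NX$ is essentially nonbranching and satisfies $\CD(K,N+d)$.
\item[$(-)$] If $B$ is a globally hyperbolic spacetime and $\mathcal R(v,\zeta)\geq K|g_B(v,v)+f^2\zeta^2|$ for all timelike $(v,\zeta)$, then for every $p\in(0,1)$ the space $B\times_f^NX$ is timelike $p$-essentially nonbranching and satisfies $\TCD_p(K,N+d)$.
\end{itemize}
\end{thmW}

If $X$ is an $N$-dimensional Einstein manifold with constant $\eta(N-1)$, then $\mathcal R$ is the Ricci form of the warped product, so for such fibers the bound on $\mathcal R$ is necessary. In Section \ref{sec:cones} we allow tips and, in the Lorentzian case, nonsmooth warping functions.

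\begin{thmL}[From $X$ to ${}^-I\times^N_fX$]
Let $X$ be an essentially nonbranching $\CD(\eta(N-1),N)$ space, $N>1$. Let $f:I\to[0,\infty)$ be continuous. Assume that in the interior of $I$ it is positive and satisfies
\begin{equation}\label{eq:lorhyp}
f''\leq\kappa f\ \text{ in distributions},\qquad ff''-(f')^2\leq\eta\ \text{ almost everywhere}.
\end{equation}
Then for every $p\in(0,1)$ the cone ${}^-I\times_f^NX$ is timelike $p$-essentially nonbranching and satisfies $\TCD_p(-\kappa N,N+1)$.
\end{thmL}

\begin{thmR}[From $X$ to ${}^+I\times^N_fX$]
Let $X$ be as above, let $I$ be a closed interval, and let $f:I\to[0,\infty)$ be smooth with $f^{-1}(\{0\})=\partial I$ and
\begin{equation}\label{eq:methyp}
f''+\kappa f\leq0,\qquad ff''+(N-1)(f')^2+N\kappa f^2\leq(N-1)\eta .
\end{equation}
Then ${}^+I\times_f^NX$ is essentially nonbranching and satisfies $\CD(\kappa N,N+1)$.
\end{thmR}

The hypotheses $f''\pm\kappa f\leq0$ and $\pm(f')^2+\kappa f^2\leq\eta$ of \cite{CKS25} imply \eqref{eq:methyp} and \eqref{eq:lorhyp}, respectively. The constant in \eqref{eq:lorhyp} is the one in the converse statement \cite[Sec.\ 6, Thm.\ 6.1]{CKS25}, so for smooth $f$ we obtain a characterization. This and other applications are given in Section \ref{sec:app}.

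\begin{rem}[Method]
The localization in \cite{CKS25} splits the cone into smooth sheets lying over the needles of a distance function on $X$. Transport to a point preserves these sheets, and we use this in Section \ref{sec:nb}. A general optimal transport need not preserve any family of sheets. We therefore adapt an idea of Cavalletti--Milman \cite{CM21}: condition the transport on the value of its Kantorovich potential, and compare the result with a needle decomposition by integrating in time. We condition also on the position in the base. Their scalar correction factor then becomes a determinant of size $d+1$. We control it by Lemma \ref{lem:det}, which takes the place of their third order estimate for the potential.
\end{rem}

\begin{rem}[Scope]
Conjecture 7.2 of \cite{CKS25} is formulated without a nonbranching assumption. We do not treat branching fibers, nor the converse implication for nonsmooth $f$. In positive signature we assume $f$ smooth, whereas \cite{Ket25} allows Lipschitz $f$ for compact $\RCD$ fibers.
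\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport in both signatures}

We treat two cases in parallel. In case $(+)$, $Y$ is a metric space and $\ell$ is its distance. In case $(-)$, $Y$ is a globally hyperbolic Lorentzian geodesic space, $\ell$ is its time separation, and $p\in(0,1)$ is fixed. For $r<s$ put
\[
c_{r,s}=\frac{\ell^2}{2(s-r)}\quad\text{in case }(+),\qquad c_{r,s}=-\frac1p(s-r)^{1-p}\ell^p\quad\text{in case }(-),
\]
where in case $(-)$ we set $c_{r,s}(y,y')=+\infty$ unless $y\leq y'$. Then $c_{r,t}(y,y'')\leq c_{r,s}(y,y')+c_{s,t}(y',y'')$.

A \emph{geodesic} is a continuous curve $\gamma:[0,1]\to Y$ with $\ell(\gamma_r,\gamma_s)=(s-r)\ell_\gamma$ for $r<s$. In case $(-)$ we require $\ell_\gamma>0$. Put $\e_r(\gamma)=\gamma_r$. A \emph{plan} is a finite Borel measure $\Pi$ on geodesics, and $\mu_r=(\e_r)_\sharp\Pi$. It is \emph{optimal} if the coupling $(\e_0,\e_1)_\sharp\Pi$ has finite and minimal $c_{0,1}$-cost.

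Let $\mathfrak s_k$ solve $\mathfrak s''+k\mathfrak s=0$, $\mathfrak s(0)=0$, $\mathfrak s'(0)=1$. For $s\in(0,1)$ set
\[
\tau_{K,n}^{(s)}(\theta)=s^{1/n}\left(\frac{\mathfrak s_{K/(n-1)}(s\theta)}{\mathfrak s_{K/(n-1)}(\theta)}\right)^{1-1/n},
\]
with value $s$ at $\theta=0$ and $+\infty$ if $K\theta^2\geq(n-1)\pi^2$. This is a continuous function of $(s,\theta)$ with values in $(0,\infty]$. For a plan with $\mu_r=\rho_r\n$, consider the inequality
\begin{equation}\label{eq:CD}
\rho_s(\gamma_s)^{-1/n}\geq\tau^{(1-s)}_{K,n}(\ell_\gamma)\,\rho_0(\gamma_0)^{-1/n}+\tau^{(s)}_{K,n}(\ell_\gamma)\,\rho_1(\gamma_1)^{-1/n}.
\end{equation}
The condition $\CD(K,n_0)$ holds if any two compactly supported, absolutely continuous probability measures are joined by an optimal plan that satisfies the $\Pi$-integral of \eqref{eq:CD} for all $s\in(0,1)$ and $n\geq n_0$. The condition $\TCD_p(K,n_0)$ holds if the same is true for those pairs that have an optimal coupling concentrated on $\{\ell>0\}$. Such couplings lift to plans by measurable selection. The space is \emph{(timelike $p$-)essentially nonbranching} if every optimal plan with $\mu_0,\mu_1\ll\n$ is concentrated on a nonbranching set of geodesics. For this it suffices that $\e_0$ and $\e_1$ be injective on a set of full $\Pi$-measure.

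A set $G$ of geodesics is \emph{monotone} if $(\e_0,\e_1)(G)$ is $c_{0,1}$-cyclically monotone. This property is preserved by restriction to a subinterval and by time reversal, which in case $(-)$ includes reversing the time orientation. A plan is \emph{monotone} if it is concentrated on a $\sigma$-compact monotone set. Optimal plans are monotone: apply \cite[Thm.\ 6.1.4]{AGS05} to their restrictions to an increasing sequence of compact sets.

A compact set $G$ of geodesics is \emph{calibrated} if there is a continuous function $(r,\gamma)\mapsto a_r(\gamma)$ with
\begin{equation}\label{eq:cal}
a_s(\gamma)-a_r(\gamma')\leq c_{r,s}(\gamma'_r,\gamma_s)\quad\text{for }r<s,\ \gamma,\gamma'\in G,\qquad\text{with equality if }\gamma=\gamma'.
\end{equation}
Suppose that $G$ is compact and monotone and, in case $(-)$, that $\ell>0$ on $\e_0G\times\e_1G$. The cost is then continuous on this compact product. Rockafellar's construction \cite[Ch.\ 5]{Vil09} gives a continuous $\varphi:\e_0G\to\R$ such that $\gamma_0$ minimizes $\varphi+c_{0,1}(\cdot,\gamma_1)$ for each $\gamma\in G$. By the triangle inequality for $c$,
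\[
a_r(\gamma)=\varphi(\gamma_0)+r\,c_{0,1}(\gamma_0,\gamma_1)
\]
satisfies \eqref{eq:cal}. Hence every compact monotone set $G$ is a finite union of calibrated sets $G\cap\e_0^{-1}(A)$, with $A$ compact and as small as we wish.

\subsection{Localization in the fiber}

Throughout, $(X,\met,\m)$ is a proper geodesic space with more than one point, $\m$ is a Radon measure of full support, and $N>1$. An \emph{$\eta$-density} is a positive continuous function $h$ on an open interval with
\[
\big(h^{1/(N-1)}\big)''+\eta\,h^{1/(N-1)}\leq0\quad\text{in distributions}.
\]
Suppose that $X$ is essentially nonbranching and satisfies $\MCP(\eta(N-1),N)$ \cite{Oht07a}, which is weaker than $\CD(\eta(N-1),N)$. Then $\m$ has no atoms, and the following holds.

\begin{itemize}
\item[(X1)] If $\Gamma\subset X^2$ is compact and $\met^2$-cyclically monotone, then for $\m$-a.e.\ $x$ there is at most one $y$ with $(x,y)\in\Gamma$.

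\item[(X2)] Let $u$ be $1$-Lipschitz. Call $x,y$ \emph{related} if $|u(x)-u(y)|=\met(x,y)$, and let $\mathcal T_u$ be the set of points related to some other point. Up to a null set, $\mathcal T_u$ has a measurable partition into \emph{needles} $X_q$, each mapped isometrically onto an interval by $u$. Points of different needles are unrelated, and $u$ is injective on the set of all points related to a given point of a needle. There is an essentially unique disintegration
\[
\m|_{\mathcal T_u}=\int h_q\,\mathcal H^1|_{X_q}\,d\mathfrak q(q).
\]
If $X$ satisfies $\CD(\eta(N-1),N)$, then a.e.\ $h_q$ is an $\eta$-density on the interior of $X_q$.

\item[(X3)] If $u=\met(\bar x,\cdot)$, then for a.e.\ $q$ the interior of $u(X_q)$ is an interval $(0,D_q)$, on which $h_q/\mathfrak s_\eta^{N-1}$ is positive and nonincreasing.
\end{itemize}

By \cite[Thm.\ 1.1]{CM17a}, optimal couplings with absolutely continuous first marginal are induced by maps. Applied to the average of two Borel selections from $\Gamma$, this gives (X1). For (X2) and (X3) see \cite{CM17b}, \cite[Thm.\ 7.10]{CM21} and, for infinite measures, \cite[Sec.\ 3]{CM20}.

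\section{Warped products and their model spaces}\label{sec:model}

\subsection{Sheets and profiles}

Let $(B,g_B)$ be a connected $d$-dimensional manifold without boundary. In case $(+)$ it is Riemannian, and not necessarily complete. In case $(-)$ it is a globally hyperbolic spacetime of signature $(-,+,\dots,+)$; for $d=1$ this means an open interval with metric $-dt^2$. Let $f:B\to(0,\infty)$ be smooth. The \emph{sheet} is
\[
S=B\times\R,\qquad g=g_B+f^2dz^2 .
\]
In case $(-)$ it is globally hyperbolic \cite[Sec.\ 3.6]{BEE96}. The warped product $Y=B\times_f^NX$ is $B\times X$ with the measure $\n$ and with
\begin{equation}\label{eq:ell}
\ell\big((b,x),(b',x')\big)=\ell_S\big((b,0),(b',\met(x,x'))\big).
\end{equation}
Its causal relation is pulled back from $S$ in the same way. This agrees with the definition by lengths of curves, since a curve $(\alpha,\beta)$ in $Y$ has the same length as the curve $(\alpha,\int|\dot\beta|)$ in $S$. If $B$ is complete, $Y$ is proper and geodesic. In case $(-)$, $Y$ inherits global hyperbolicity and the existence of maximizers from $S$.

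A vector is \emph{admissible} if it is arbitrary in case $(+)$, and future timelike in case $(-)$. Put $|v|=|g(v,v)|^{1/2}$. On admissible vectors define
\[
L(v)=\tfrac12|v|^2\quad\text{in case }(+),\qquad L(v)=-\tfrac1p|v|^p\quad\text{in case }(-).
\]
The cost $c_{r,s}$ of $S$ is the infimum of the action $\int_r^sL$. We write
\[
C_{r,s}(b,b',z)=c_{r,s}\big((b,0),(b',z)\big).
\]
In an orthonormal frame whose first vector is parallel to $v$, the Hessian $L_{vv}$ is a positive multiple of $\mathrm{diag}(\lambda_0,1,\dots,1)$, where $\lambda_0=1$ or $\lambda_0=1-p$, respectively. In particular the Legendre transform is a diffeomorphism onto its image.

Along a solution $\sigma=(\alpha,z)$ of the geodesic equation we denote the momentum by $P_r=L_v(\dot\sigma_r)=(\omega_r,\xi)\in T^*B\times\R$ and the energy by $H=P_r(\dot\sigma_r)-L(\dot\sigma_r)$. Both $H$ and $\xi$ are constant, and
\begin{equation}\label{eq:xi}
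\xi=f(\alpha)^2\dot z\quad\text{in case }(+),\qquad\xi=|\dot\sigma|^{p-2}f(\alpha)^2\dot z\quad\text{in case }(-).
\end{equation}
As a function of the momentum, $H$ satisfies $\partial H/\partial\xi=\dot z$. We use three standard facts.

\begin{itemize}
\item[(S1)] \emph{Shrinking.} If a piecewise smooth curve with admissible velocity has nonconstant $z$-component, multiplying that component by a number in $[0,1)$ strictly decreases the action. In particular $C_{r,s}$ is nondecreasing in $z\geq0$.

\item[(S2)] \emph{Fiber independence.} For a curve $\gamma=(\alpha,\beta)$ in $Y$ put $z_r=\met(\beta_0,\beta_r)$. Then $\gamma$ is a geodesic if and only if $\met(\beta_r,\beta_s)=z_s-z_r$ for $r<s$ and the \emph{profile} $\sigma=(\alpha,z)$ is a geodesic of $S$.

\item[(S3)] \emph{Smoothness before the cut locus.} Let $\Omega\subset S^2$ be the largest open set of pairs joined by a unique geodesic that depends smoothly on the pair. If $\sigma$ is a geodesic, $r<s$ and $(r,s)\neq(0,1)$, then $(\sigma_r,\sigma_s)\in\Omega$. On $\Omega$ the cost is smooth, its mixed second derivative in the two points is invertible, and
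\begin{equation}\label{eq:var}
d\big[c_{r,s}(y,y')\big]=H\,dr-P_r\,dy-H\,ds+P_s\,dy'.
\end{equation}
\end{itemize}

Fact (S1) is immediate. Fact (S2) goes back to \cite{AB98,AGKS23} and follows from \eqref{eq:ell} and (S1): if $\met$ were not additive along $\beta$, shrinking a broken curve in $S$ that represents $\gamma$ would improve on $\gamma$. For (S3) in case $(-)$ see \cite[Ch.\ 9]{BEE96} and \cite[Sec.\ 3]{McC20}. In case $(+)$ completeness is not needed. Indeed, suppose $s<1$. Any local limit of almost minimizing curves between points tending to $\sigma_r$ and $\sigma_s$ must continue $\sigma|_{[s,1]}$ backwards without a corner. These curves therefore stay in a compact neighbourhood of $\sigma$ and converge to $\sigma|_{[r,s]}$, and the usual proof applies.

From now on $\alpha,\beta,z,\sigma,\omega,\xi,H$ refer to a geodesic $\gamma$ of $Y$, and primed letters to $\gamma'$.

\subsection{Jacobi fields in the sheet}

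Until the end of Section \ref{sec:main} we fix $n\geq N+d$ and assume
\begin{equation}\label{eq:curv}
\mathcal R(V)\geq K|V|^2\qquad\text{for all admissible }V=(v,\zeta)\in TS.
\end{equation}
A positive function $J$ on an interval is \emph{$(K,n,\theta)$-concave} if, for all $r_0<r_1$ and $s\in(0,1)$,
\[
J\big((1-s)r_0+sr_1\big)^{1/n}\geq\tau_{K,n}^{(1-s)}\big((r_1-r_0)\theta\big)J(r_0)^{1/n}+\tau_{K,n}^{(s)}\big((r_1-r_0)\theta\big)J(r_1)^{1/n}.
\]

Let $\sigma$ be a geodesic of $S$ and $Z$ a symmetric bilinear form on $T_{\sigma_r}S$. In a parallel orthonormal frame, let $A$ be the matrix Jacobi field with $A(r)=\mathrm{Id}$ and $A'(r)=L_{vv}^{-1}Z$. Put
\[
D_{r,Z}(s)=\det A(s).
\]
Suppose that $\psi$ has differential $P_r$ and covariant Hessian $Z$ at $\sigma_r$. Then $A(s)$ is the differential of the map that starts at $y$ at time $r$ with momentum $d\psi(y)$ and follows the geodesic flow to time $s$.

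The next lemma is the usual Jacobian computation \cite{CMS01,Stu06,McC20}, with the weight considered in \cite[Sec.\ 3]{CKS25}.

\begin{lem}\label{lem:jac}
Let $\sigma=(\alpha,z)$ be a geodesic of $S$ and $h$ an $\eta$-density. On any interval where $D=D_{r,Z}$ is positive and $h(z)$ is defined, $f(\alpha)^{N-1}h(z)D$ is $(K,n,\ell_\sigma)$-concave. If $z$ is constant and $D^B$ is the analogous determinant along $\alpha$ in $B$, the same holds for $f(\alpha)^ND^B$ where $D^B>0$.
\end{lem}

\begin{proof}
Choose the frame $E_0,\dots,E_d$ with $\dot\sigma$ a multiple of $E_0$. The matrix $U=A'A^{-1}$ satisfies $U'+U^2+R=0$, where the curvature matrix $R$ is symmetric and its zeroth row and column vanish. The Wronskian $A^\top L_{vv}A'-A'^\top L_{vv}A$ is constant and vanishes at $r$, so $L_{vv}U$ is symmetric. Thus $U_{i0}=\lambda_0U_{0i}$ for $i\geq1$, and $U_\perp=(U_{ij})_{i,j\geq1}$ is symmetric. It follows that
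\[
U_{00}'+U_{00}^2\leq0,\qquad(\operatorname{tr}U_\perp)'+\tfrac1d(\operatorname{tr}U_\perp)^2\leq-\Ric_S(\dot\sigma,\dot\sigma).
\]
Write $D=D_0D_\perp$ with positive factors, where $(\log D_0)'=U_{00}$. Then $D_0$ is concave.

By mollifying $h^{1/(N-1)}$ we may assume that $h$ is smooth. Put $w=f(\alpha)h(z)^{1/(N-1)}$. The geodesic equations $\nabla_{\dot\alpha}\dot\alpha=\dot z^2f\nabla f$ and $(f^2\dot z)'=0$, and the Ricci formula of \cite[Ch.\ 7]{ONe83}, give
\begin{align*}
w''/w&\leq\nabla^2f(\dot\alpha,\dot\alpha)/f+\big(g_B(\nabla f,\nabla f)-\eta\big)\dot z^2,\\
\Ric_S(\dot\sigma,\dot\sigma)&=\Ric_B(\dot\alpha,\dot\alpha)-\nabla^2f(\dot\alpha,\dot\alpha)/f-f\Delta f\,\dot z^2 .
\end{align*}
Since $a^2/d+b^2/(N-1)\geq(a+b)^2/(n-1)$, the function $y=\log(D_\perp w^{N-1})$ satisfies
\[
y''+\frac{(y')^2}{n-1}\leq-\mathcal R(\dot\sigma)\leq-K\ell_\sigma^2 .
\]
Apply Sturm comparison to $e^{y/(n-1)}$, and then H\"older's inequality to $D_0^{1/n}(e^{y/(n-1)})^{1-1/n}$. This proves the first claim.

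For the second, repeat the computation in $B$ with $w=f(\alpha)$ and with $d-1$ and $N$ in place of $d$ and $N-1$. The block $U_\perp$ is absent if $d=1$. The resulting curvature term is $\mathcal R(\dot\alpha,0)$.
\end{proof}

\begin{lem}\label{lem:det}
Let $\sigma$ be a geodesic of $S$ and $0<r<r'<1$. Let $\psi,\psi'$ be smooth near $\sigma_r,\sigma_{r'}$, with differentials $P_r,P_{r'}$ and Hessians $Z,Z'$ at these points. If the Hessian of $\psi(y)+c_{r,r'}(y,y')-\psi'(y')$ at $(\sigma_r,\sigma_{r'})$ is nonnegative, then
\[
|D_{r,Z}(r')|\,|D_{r',Z'}(r)|\geq1 .
\]
\end{lem}

\begin{proof}
In orthonormal frames, write the Hessian as $\left(\begin{smallmatrix}M_1&M_0\\ M_0^\top&M_2\end{smallmatrix}\right)$. By (S3), $M_0$ is invertible. Hence $M_1>0$ and $M_2\geq M_0^\top M_1^{-1}M_0$, so that $\det M_1\det M_2\geq(\det M_0)^2$.

By \eqref{eq:var}, the flow map $F$ generated by $\psi$ from time $r$ to $r'$ solves $d\psi(y)+\partial_1c_{r,r'}(y,F(y))=0$. Thus $M_1+M_0\,dF=0$ and $|D_{r,Z}(r')|=\det M_1/|\det M_0|$. Likewise $|D_{r',Z'}(r)|=\det M_2/|\det M_0|$.
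\end{proof}

\section{Nonbranching and measure contraction}\label{sec:nb}

In this section $X$ need only be essentially nonbranching and satisfy $\MCP(\eta(N-1),N)$.

\begin{prop}[Uniqueness of geodesics]\label{prop:unique}
Let $G$ be a $\sigma$-compact monotone set of geodesics in $Y$ and $r\in[0,1]$. For $\n$-a.e.\ $y$ there is at most one $\gamma\in G$ with $\gamma_r=y$.
\end{prop}

\begin{proof}
By restriction and time reversal we may take $r=0$. By exhaustion and covering we may assume that $G$ is calibrated, with $a_0(\gamma)=\varphi(\gamma_0)$, and that $A=\e_0G$ is as small as needed. It suffices to prove, for each fixed $s\in(0,1)$, that a.e.\ initial point determines $\gamma|_{[0,s]}$. The sets of initial points where the quantities below fail to be unique are $\sigma$-compact, so Fubini's theorem applies to them.

For $\gamma\in G$ with $\gamma_0=(b,x)$ and for $(b',x')\in A$, \eqref{eq:cal} gives
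\begin{equation}\label{eq:support}
\varphi(b',x')-\varphi(b,x)\geq C_{0,s}(b,\alpha_s,z_s)-C_{0,s}\big(b',\alpha_s,\met(x',\beta_s)\big).
\end{equation}

\textbf{1.} \emph{The base momentum.} Take $x'=x$. By (S3) and compactness, $\varphi(\cdot,x)$ is Lipschitz on the corresponding slice of $A$. At $b$ it is touched from below by a $C^1$ function with differential $\omega_0$. Almost every point of the slice is a density point at which $\varphi(\cdot,x)$ is differentiable, and there $\omega_0=d_b\varphi$. So a.e.\ initial point determines $\omega_0$.

\textbf{2.} \emph{The fiber momentum.} Take $b'=b$. For any $y\in\beta([0,s])$ put $\delta=\met(x',y)-\met(x,y)$. Then $|\delta|\leq\met(x,x')$ and $\met(x',\beta_s)\leq z_s+\delta$. By (S1) and Taylor's formula in $z$,
\begin{equation}\label{eq:taylor}
\varphi(b,x')-\varphi(b,x)\geq-\xi\delta-M\delta^2,
\end{equation}
with $M>0$ uniform on $G$. By \eqref{eq:xi} we can enlarge $M$ so that $\xi\leq2Mz_s$ on $G$. Choose $y$ with $\met(x,y)=\xi/(2M)$. Then \eqref{eq:taylor} becomes
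\[
\varphi(b,x')+M\met(x',y)^2\geq\varphi(b,x)+M\met(x,y)^2 .
\]
For fixed $b$, the pairs $(x,y)$ so obtained form a compact $\met^2$-cyclically monotone set. By (X1), a.e.\ $x$ determines $y$, hence $\xi$. Together with Step 1, a.e.\ initial point determines the profile.

\textbf{3.} \emph{The curve in the fiber.} If $\xi=0$, then $\beta$ is constant. We may therefore assume $\xi\geq\varepsilon>0$ on $G$, and shrink $A$ so that $|\delta|\leq\varepsilon/(4M)$. For $k=8M/\varepsilon^2$, the function $\delta\mapsto\exp(-k\xi\delta-kM\delta^2)$ is convex in this range. With $\chi=e^{k\varphi(b,\cdot)}$, \eqref{eq:taylor} thus gives
\[
\chi(x')-\chi(x)\geq-k\xi\chi(x)\,\delta .
\]
Fix a rational $\lambda>0$. Whenever $\lambda k\xi\chi(x)\leq z_s$, choose $y$ on $\beta$ at this distance from $x$. Since $2\met(x,y)\delta\leq\met(x',y)^2-\met(x,y)^2$, we get
\[
\chi(x')+\frac{\met(x',y)^2}{2\lambda}\geq\chi(x)+\frac{\met(x,y)^2}{2\lambda}.
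\]
By (X1) again, a.e.\ $x$ determines $y$, simultaneously for all rational $\lambda$. Two geodesics of $G$ with such an initial point and the same profile therefore agree on a dense subset of $[0,s]$.
\end{proof}

For $G$ as in the proposition, disjoint subsets of $G$ have essentially disjoint images under $\e_r$. Hence
\[
\n_r(E):=\n(\e_rE)
\]
defines a $\sigma$-finite Borel measure on $G$. The next proof combines the sheets of \cite{CKS25} with the approximation by finitely many targets used in \cite{CH15,CM17a}.

\begin{prop}\label{prop:contract}
For $r\in(0,1)$ we have $\n_r\geq\tau_{K,n}^{(1-r)}(\ell_\gamma)^n\,\n_0$ as measures on $G$.
\end{prop}

\begin{proof}
By restricting to $[0,s]$ and letting $s\uparrow1$, we may assume that the endpoints of every profile lie in $\Omega$. The assertion is local on $G$. So let $G$ be calibrated and so small that $((b,0),(b',\met(x,x')))\in\Omega$ for all $(b,x)\in\e_0G$ and $(b',x')\in\e_1G$. Let $\lambda$ be a finite lower bound for $\tau^{(1-r)}_{K,n}(\ell)^n$ on $\e_0G\times\e_1G$. It suffices to show
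\begin{equation}\label{eq:sets}
\n(\e_rG)\geq\lambda\,\n(\e_0G).
\end{equation}

\textbf{1.} Suppose that $\e_1G=\{(\bar b,\bar x)\}$. Use (X2) and (X3) for $u=\met(\bar x,\cdot)$. They split $\n$ into the measures $f^{N-1}h_q\,\vol_S$ on $B\times(0,D_q)$. A geodesic of $G$ starting in such a sheet stays in it until time $1$.

In the sheet, the map $\sigma_0\mapsto\sigma_r$ along geodesics ending at $(\bar b,0)$ is smooth and injective. Its Jacobian is $D_{0,Z}(r)$, where $Z$ is the Hessian of $-c_{0,1}(\cdot,(\bar b,0))$. This determinant is positive on $[0,1)$, since no point of $\sigma$ is conjugate to $\sigma_1$. The $z$-coordinate decreases along $\sigma$. So by (X3), replacing $h_q$ with the $\eta$-density $\mathfrak s_\eta^{N-1}$ can only decrease the weighted Jacobian. Apply Lemma \ref{lem:jac} to this density on $[0,r_1]$, drop the last term and let $r_1\uparrow1$. The weighted Jacobian is thus at least $\lambda$. Integration in $q$ gives \eqref{eq:sets}.

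\textbf{2.} In general, put $\psi(y')=\min_{\e_0G}(\varphi+c_{0,1}(\cdot,y'))$. The set of all geodesics from $\e_0G$ to $\e_1G$ is compact. Let $\hat G$ be the subset on which $\psi(\gamma_1)-\varphi(\gamma_0)=c_{0,1}(\gamma_0,\gamma_1)$. It is compact, monotone, and contains $G$. Let $A\subset\e_0G$ be a compact set from each point of which only one element of $\hat G$ starts. By Proposition \ref{prop:unique}, $\n(\e_0G\setminus A)$ can be made arbitrarily small.

Choose $(y_i)$ dense in $\e_1G$. The functions $\max_{i\leq k}(\psi(y_i)-c_{0,1}(\cdot,y_i))$ converge uniformly to $\varphi$. Let $G_k$ consist of the geodesics from a point of $A$ to some $y_i$, $i\leq k$, that attains this maximum. It is compact and monotone. Step 1, summed over the targets by Proposition \ref{prop:unique}, gives $\n(\e_rG_k)\geq\lambda\n(A)$. Every limit of elements of $G_k$ lies in $\hat G$ and starts in $A$, so it lies in $G$. Hence $\e_rG_k$ is eventually contained in any neighbourhood of $\e_rG$, and $\n(\e_rG)\geq\lambda\n(A)$.
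\end{proof}

\begin{cor}\label{cor:dens}
Let $\Pi$ be a monotone plan with $\mu_0,\mu_1\ll\n$. Then $\mu_r=\rho_r\n$ for all $r$. The functions $j_r(\gamma)=1/\rho_r(\gamma_r)$ have versions such that, for $\Pi$-a.e.\ $\gamma$, the map $r\mapsto j_r(\gamma)$ is positive and continuous on $(0,1)$, and
\begin{equation}\label{eq:ends}
\liminf_{r\downarrow0}j_r\geq j_0,\qquad\liminf_{r\uparrow1}j_r\geq j_1 .
\end{equation}
Restricting $\Pi$ to a Borel set does not change $j$ on that set.
\end{cor}

\begin{proof}
Whenever $\mu_r\ll\n$, Proposition \ref{prop:unique} gives $\Pi=\rho_r(\gamma_r)\,\n_r$. In particular $\Pi\ll\n_0$. For $0<r<1$ we have $\n_0\ll\n_r$, so $\mu_r\ll(\e_r)_\sharp\n_r\leq\n$. Thus $j_r$ is the density of the $\Pi$-absolutely continuous part of $\n_r$, which proves the last assertion.

Apply Proposition \ref{prop:contract} to restrictions and reversals, with $K$ replaced by $-|K|$. For $r<r'$ we obtain, $\Pi$-a.e.,
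\[
j_{r'}\geq\tau_{-|K|,n}^{((1-r')/(1-r))}\big((1-r)\ell_\gamma\big)^nj_r\quad\text{if }r'<1,\qquad j_r\geq\tau_{-|K|,n}^{(r/r')}(r'\ell_\gamma)^nj_{r'}\quad\text{if }r>0.
\]
So for a.e.\ $\gamma$, $\log j_r$ is locally Lipschitz on the rationals in $(0,1)$. By the same inequalities, its continuous extension is a version at each fixed $r$ and satisfies \eqref{eq:ends}.
\end{proof}

\section{From the fiber to the warped product}\label{sec:main}

From now on $X$ is an essentially nonbranching $\CD(\eta(N-1),N)$ space. We prove the first theorem of the introduction in the following form.

\begin{thm}[From $X$ to $B\times^N_fX$]\label{th:warped}
Assume \eqref{eq:curv}. Let $\Pi$ be a monotone plan on $Y=B\times_f^NX$ with $\mu_0,\mu_1\ll\n$. For every $s\in(0,1)$ and $n\geq N+d$ we have $\mu_s\ll\n$, and \eqref{eq:CD} holds $\Pi$-a.e.

In case $(+)$ with $B$ complete, $Y$ is essentially nonbranching and satisfies $\CD(K,N+d)$. In case $(-)$, $Y$ is timelike $p$-essentially nonbranching and satisfies $\TCD_p(K,N+d)$.
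\end{thm}

The theorem will follow from the existence of upper barriers for $j$.

\begin{prop}[Barriers]\label{prop:barrier}
Let $\Pi$ be a plan with $\mu_0,\mu_1\ll\n$, concentrated on a calibrated set $G$ on which either $\xi\equiv0$ or $\xi>0$. Fix $s\in(0,1)$. For $\Pi$-a.e.\ $\gamma$ there is a $(K,n,\ell_\gamma)$-concave function $J$ on $(0,1)$ with $j_r(\gamma)\leq J(r)$ for all $r$ and $j_s(\gamma)=J(s)$.
\end{prop}

We fix $G$, its calibration $a$, and $s$, and first prove two lemmas.

\subsection{Regularity along the base and rays in the fiber}

For $x\in X$ put
\[
E_x=\{(r,\alpha_r):0<r<1,\ \gamma\in G,\ \beta_r=x\}\subset(0,1)\times B .
\]

\begin{lem}\label{lem:jets}
The formulas $\Phi_x(r,\alpha_r)=a_r(\gamma)$ and $Q_x(r,\alpha_r)=(-H,\omega_r)$ define functions on $E_x$. Locally in charts of $(0,1)\times B$, and uniformly in $x$,
\[
|\Phi_x(w')-\Phi_x(w)-Q_x(w)(w'-w)|\leq M|w'-w|^2,\qquad|Q_x(w')-Q_x(w)|\leq M|w'-w| .
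\]
\end{lem}

\begin{proof}
Suppose that $\beta_r=\beta'_{r'}=x$, and that $w=(r,\alpha_r)$ and $w'=(r',\alpha'_{r'})$ are close. Denote the proposed values by $(\Phi,Q)$ and $(\Phi',Q')$. For $\tilde w=(t,b)$, \eqref{eq:cal} and the triangle inequality through $(b,x)$ give
\[
a_1(\gamma')-C_{t,1}(b,\alpha_1',z'_1-z'_{r'})\leq a_0(\gamma)+C_{0,t}(\alpha_0,b,z_r).
\]
By (S3) and compactness of $G$, both sides are smooth in $\tilde w$ near $w$. The size of the neighbourhood and the $C^2$ bounds are uniform as long as $r$ stays in a compact subset of $(0,1)$. By \eqref{eq:var},
\[
\Phi'+Q'(\tilde w-w')-M|\tilde w-w'|^2\leq\Phi+Q(\tilde w-w)+M|\tilde w-w|^2,
\]
and the same holds with primed and unprimed letters exchanged. If $w=w'$, it follows that $(\Phi,Q)=(\Phi',Q')$. Taking $\tilde w=w'$ in both inequalities gives the first estimate. Taking $\tilde w=w'+|w-w'|e$ for unit vectors $e$ then gives the second, with constant $6M$.
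\end{proof}

Next define
\[
\vartheta:G\to B\times\R,\qquad\vartheta(\gamma)=(\alpha_s,a_s(\gamma)),\qquad G_\theta=\vartheta^{-1}(\theta).
\]

\begin{lem}\label{lem:rays}
Assume $\xi>0$ on $G$ and $G_\theta\neq\emptyset$.
\begin{enumerate}
\item[(i)] There is a $1$-Lipschitz function $u_\theta$ on $X$ with $u_\theta(\beta_r)=z_r-z_s$ for all $\gamma\in G_\theta$ and $r\in[0,1]$.
\item[(ii)] If $\gamma,\gamma'\in G_\theta$ and $\beta_r=\beta'_{r'}$, then $\sigma=\sigma'$ and $r=r'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma,\gamma'\in G_\theta$. Since $\alpha_s=\alpha'_s$, we can follow $\sigma'|_{[0,s]}$ by a $z$-translate of $\sigma|_{[s,1]}$. The resulting curve $\hat\sigma$ joins $(\alpha'_0,0)$ to $(\alpha_1,\hat z)$, where $\hat z=z'_s+z_1-z_s>0$. Since $a_s(\gamma)=a_s(\gamma')$, its action is
\[
a_1(\gamma)-a_0(\gamma')\leq C_{0,1}\big(\alpha'_0,\alpha_1,\met(\beta_0',\beta_1)\big).
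\]
By (S1) this forces
\begin{equation}\label{eq:far}
\met(\beta'_0,\beta_1)\geq z'_s+z_1-z_s .
\end{equation}
Put $u_\theta=\min_{\gamma'\in G_\theta}(\met(\beta'_0,\cdot)-z'_s)$. Then $u_\theta(\beta_0)\leq-z_s$, and $u_\theta(\beta_1)\geq z_1-z_s$ by \eqref{eq:far}. As $u_\theta$ is $1$-Lipschitz and $\beta$ has length $z_1$, this proves (i).

If $\beta_r=\beta'_{r'}$, then $z_r-z_s=z'_{r'}-z'_s$ by (i). Hence $\met(\beta'_0,\beta_1)\leq z'_{r'}+z_1-z_r=\hat z$, and equality holds in \eqref{eq:far}. So $\hat\sigma$ minimizes the action and has no corner at time $s$. Since $z_0=z_0'=0$, we get $\sigma=\sigma'$. Finally $z_r=z_{r'}$ and $\dot z>0$ give $r=r'$.
\end{proof}

\subsection{Construction of the barriers}

\begin{proof}[Proof of Proposition \ref{prop:barrier} when $\xi>0$]
Let $\mathbb P=dr|_{(0,1)}\otimes\Pi$. By Corollary \ref{cor:dens}, the image of $\mathbb P$ under $(r,\gamma)\mapsto(r,\alpha_r,\beta_r)$ has a density $\varrho$ with respect to $dr\otimes\vol_B\otimes\m$, and
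\begin{equation}\label{eq:varrho}
\varrho(r,\alpha_r,\beta_r)=f(\alpha_r)^N/j_r(\gamma)\qquad\mathbb P\text{-a.e.}
\end{equation}

\textbf{1.} \emph{A Hessian on the sheet.} Write $x=\beta_r$ and $w=(r,\alpha_r)$. Call $(r,\gamma)$ \emph{good} if $w$ is a density point of $E_x$ and, in a chart, there is a quadratic polynomial $T$ such that
\begin{equation}\label{eq:good}
\Phi_x(w')=T(w')+o(|w'-w|^2),\qquad Q_x(w')=dT(w')+o(|w'-w|)\qquad(w'\in E_x).
\end{equation}
By Lemma \ref{lem:jets} and Whitney's theorem, $\Phi_x$ extends locally to a $C^{1,1}$ function with differential $Q_x$ on $E_x$. By Rademacher's theorem, a.e.\ point of $E_x$ therefore has these properties. The set $\{(w,x):w\in E_x\}$ is relatively closed, and $\Phi,Q$ are continuous on it. So goodness is a Borel condition, and the polynomial $T$, which is unique, is Borel in $(w,x)$. By Fubini's theorem, $\mathbb P$-a.e.\ pair is good.

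Let $(r,\gamma)$ be good. Near $(r,\sigma_r)\in\R\times S$, solve the Hamilton--Jacobi problem
\[
\partial_t\psi+H(d_y\psi)=0,\qquad\psi|_{\{z=z_r\}}=T,\qquad\partial_z\psi(r,\sigma_r)=\xi .
\]
The data are compatible because $dT(w)=(-H,\omega_r)$. They are noncharacteristic because $\partial H/\partial\xi=\dot z_r>0$. Hence there is a smooth local solution, and $t\mapsto(t,\sigma_t)$ is one of its characteristics. Let $Z_r$ be the covariant Hessian of $\psi(r,\cdot)$ at $\sigma_r$. It depends continuously on $(\sigma_r,\dot\sigma_r)$ and the second derivatives of $T$, which are bounded by Lemma \ref{lem:jets}. So for fixed $\gamma$, the forms $Z_r$ are locally bounded on the set of good times in $(0,1)$.

\textbf{2.} \emph{Comparison of two times.} Let $r<r'$ be good times for the same $\gamma$, with polynomials $T,T'$ and solutions $\psi,\psi'$. Consider
\[
\mathcal F(t,y,t',y')=\psi(t,y)+c_{t,t'}(y,y')-\psi'(t',y')
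\]
near $(r,\sigma_r,r',\sigma_{r'})$, and let $\mathcal H$ be its Hessian at that point. By \eqref{eq:var}, $d\mathcal F$ vanishes at all nearby points $(t,\sigma_t,t',\sigma_{t'})$. So the kernel of $\mathcal H$ contains the plane $W$ spanned by $(1,\dot\sigma_r,0,0)$ and $(0,0,1,\dot\sigma_{r'})$.

Put $x=\beta_r$ and $x'=\beta_{r'}$, so that $\met(x,x')=z_{r'}-z_r$. By \eqref{eq:cal},
\[
\Phi_x(t,b)+C_{t,t'}(b,b',z_{r'}-z_r)-\Phi_{x'}(t',b')\geq0\qquad\text{on }E_x\times E_{x'},\ t<t',
\]
with equality at the density point $(r,\alpha_r,r',\alpha_{r'})$. By \eqref{eq:good}, $\mathcal H$ is therefore nonnegative on the subspace $\{dz=dz'=0\}$. Since $\dot z>0$, this subspace is complementary to $W$. Thus $\mathcal H\geq0$ everywhere, and in particular on $\{dt=dt'=0\}$. Lemma \ref{lem:det} gives
\[
|D_{r,Z_r}(r')|\,|D_{r',Z_{r'}}(r)|\geq1 .
\]
This inequality is symmetric in $r$ and $r'$.

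For $\Pi$-a.e.\ $\gamma$, almost every time is good. For such $\gamma$, choose good times $r'\to s$ along which $Z_{r'}$ converges to a symmetric form $Z_*$ at $\sigma_s$. Then
\begin{equation}\label{eq:twotimes}
|D_{r,Z_r}(s)|\,|D_{s,Z_*}(r)|\geq1\qquad\text{for all good }r .
\end{equation}
In particular $D_{r,Z_r}(s)\neq0$. Since $Z_r$ is locally bounded and the good times are dense, the continuous function $D_{s,Z_*}$ has no zero in $(0,1)$. It equals $1$ at $s$, so it is positive on $(0,1)$.

\textbf{3.} \emph{A change of variables at fixed $x$.} For given $(b,\omega)$, the energy is strictly increasing in $\xi>0$, with positive derivative. So $(w,Q_x(w))$ determines $\xi$ smoothly, and hence the profile up to translation. Also $a_s=a_r+(s-r)L(\dot\sigma)$. Thus
\[
\Theta_x:E_x\to B\times\R,\qquad\Theta_x(r,\alpha_r)=\vartheta(\gamma),
\]
is well defined and is a smooth function of $(w,\Phi_x(w),Q_x(w))$. It is locally Lipschitz by Lemma \ref{lem:jets} and injective by Lemma \ref{lem:rays}(ii). We claim that at a good pair its Jacobian, with respect to $dr\otimes\vol_B$ and $d\theta=\vol_B\otimes da$, is
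\begin{equation}\label{eq:jacTheta}
\operatorname{Jac}\Theta_x(r,\alpha_r)=\xi\,\dot z_r\,\frac{f(\alpha_r)}{f(\alpha_s)}\,|D_{r,Z_r}(s)| .
\end{equation}

Let $F(t,y)=(F_B,F_z)\in S$ be the position at time $s$ of the characteristic of $\psi$ through $(t,y)$. Let $\mathcal A(t,y)$ be $\psi(t,y)$ plus the signed action of this characteristic from $t$ to $s$. By \eqref{eq:good}, $\Theta_x$ agrees to first order with $(F_B,\mathcal A)|_{\{z=z_r\}}$. The first variation formula gives
\[
d\mathcal A=\omega_s\,dF_B+\xi\,dF_z ,
\]
so replacing $F_z$ by $\mathcal A$ multiplies the determinant by $\xi$. Next, $dF$ annihilates $(1,\dot\alpha_r,\dot z_r)$. Hence its determinant in the variables $(t,b)$ is $\pm\dot z_r$ times its determinant in the variables $(b,z)$. Since $\vol_S=f\,\vol_B\otimes dz$, the latter equals $D_{r,Z_r}(s)f(\alpha_r)/f(\alpha_s)$. This proves \eqref{eq:jacTheta}.

By Step 2 this Jacobian is nonzero $\mathbb P$-a.e. Apply the area formula for each $x$ and integrate in $\m$. It follows that the image of $\mathbb P$ under $(r,\gamma)\mapsto(\vartheta(\gamma),\beta_r)$ has a Borel density $k$ with respect to $d\theta\otimes\m$, and that
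\begin{equation}\label{eq:area}
k(\vartheta(\gamma),\beta_r)\operatorname{Jac}\Theta_{\beta_r}(r,\alpha_r)=\varrho(r,\alpha_r,\beta_r)\qquad\mathbb P\text{-a.e.}
\end{equation}

\textbf{4.} \emph{Identification of $k$ by needles.} Disintegrate $\Pi=\int\Pi_\theta\,d\nu(\theta)$ with $\nu=\vartheta_\sharp\Pi$. Let $\lambda_\gamma=\beta_\sharp(dr|_{(0,1)})$; this probability measure has density $1/\dot z_r$ with respect to arclength on $\beta$. By Step 3, for $\nu$-a.e.\ $\theta$ the measure $\Pi_\theta$ is concentrated on $G_\theta$ and
\begin{equation}\label{eq:twodis}
\int\lambda_\gamma\,d\Pi_\theta(\gamma)=\frac{k(\theta,\cdot)\,\m}{\int k(\theta,\cdot)\,d\m}.
\end{equation}
Fix such a $\theta$ and apply (X2) to $u_\theta$. By Lemma \ref{lem:rays}(i), for $\gamma\in G_\theta$ all points of $\beta$ are related to each other. By \eqref{eq:twodis}, for $\Pi_\theta$-a.e.\ $\gamma$, almost every point of $\beta$ belongs to a needle. These points must lie in a single needle $X_{q(\gamma)}$, and (X2) then gives $\beta((0,1))\subset X_{q(\gamma)}$.

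If $q(\gamma)=q(\gamma')$, then $\beta_s=\beta'_s$, since both are the zero of $u_\theta$ on that needle. Lemma \ref{lem:rays}(ii) gives $\sigma=\sigma'$, and hence $\gamma=\gamma'$. So $\gamma\mapsto q(\gamma)$ is injective, and the left side of \eqref{eq:twodis} is a disintegration along the needles. By uniqueness of disintegrations, $\lambda_\gamma$ is proportional to $k(\theta,\cdot)h_{q(\gamma)}\mathcal H^1|_{X_{q(\gamma)}}$ for $\Pi_\theta$-a.e.\ $\gamma$. Thus there is an $\eta$-density $h$ on $(0,z_1)$ with
\begin{equation}\label{eq:needle}
k(\vartheta(\gamma),\beta_r)\,h(z_r)\,\dot z_r=1\qquad\text{for a.e.\ }r .
\end{equation}
The set of $\gamma$ for which such an $h$ exists is analytic, and it has full $\Pi_\theta$-measure for $\nu$-a.e.\ $\theta$. Hence it has full $\Pi$-measure. No measurable dependence of the needles on $\theta$ is needed.

\textbf{5.} \emph{The barrier.} Combine \eqref{eq:varrho}, \eqref{eq:jacTheta}, \eqref{eq:area} and \eqref{eq:needle}. For $\Pi$-a.e.\ $\gamma$ we obtain
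\begin{equation}\label{eq:cov}
j_r\,|D_{r,Z_r}(s)|=\frac{f(\alpha_s)}{\xi}\,f(\alpha_r)^{N-1}h(z_r)\qquad\text{for a.e.\ }r .
\end{equation}
Define
\[
J(r)=\frac{f(\alpha_s)}{\xi}\,f(\alpha_r)^{N-1}h(z_r)\,D_{s,Z_*}(r).
\]
By Lemma \ref{lem:jac}, $J$ is $(K,n,\ell_\gamma)$-concave on $(0,1)$. By \eqref{eq:twotimes} and \eqref{eq:cov}, $j_r\leq J(r)$ for a.e.\ $r$, and hence for all $r$ by continuity. Finally, $D_{r,Z_r}(s)\to1$ as $r\to s$ through good times, because $Z_r$ stays bounded. So \eqref{eq:cov} gives $j_s=J(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier} when $\xi\equiv0$]
Now $\beta$ is constant and $\alpha$ is a geodesic of $B$. Fix $x$ and consider the set $\{\alpha_s:\gamma\in G,\ \beta\equiv x\}$. By Lemma \ref{lem:jets} at time $s$, the momentum $\omega_s$ on this set is locally the differential of a $C^{1,1}$ function. Almost every point of the set is a density point at which this function has a Hessian $Z$.

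For each $r\in(0,1)$, Lemma \ref{lem:jets} at times $s$ and $r$ shows that $\alpha_s\mapsto\alpha_r$ is well defined, injective and locally bi-Lipschitz. Its Jacobian at the above points is $D^B_{s,Z}(r)$, which therefore never vanishes and is positive. The area formula and Fubini's theorem give
\[
\n_r=\frac{f(\alpha_r)^N}{f(\alpha_s)^N}D^B_{s,Z}(r)\,\n_s .
\]
The same relation holds between $j_r$ and $j_s$ for $\Pi$-a.e.\ $\gamma$, first for rational $r$ and then for all $r$ by continuity. By the second part of Lemma \ref{lem:jac}, we can take $J(r)=j_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:warped}]
Up to a null set, $\Pi$ is concentrated on countably many calibrated sets as in Proposition \ref{prop:barrier}. By Corollary \ref{cor:dens}, $\mu_s\ll\n$, and restriction to these sets does not change $j$. So $\Pi$-a.e.\ $\gamma$ has a barrier at $s$. For $0<r_0<s<r_1<1$ and $t=(s-r_0)/(r_1-r_0)$, it gives
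\[
j_s^{1/n}=J(s)^{1/n}\geq\tau_{K,n}^{(1-t)}\big((r_1-r_0)\ell_\gamma\big)j_{r_0}^{1/n}+\tau_{K,n}^{(t)}\big((r_1-r_0)\ell_\gamma\big)j_{r_1}^{1/n}.
\]
Let $r_0\downarrow0$ and $r_1\uparrow1$, and use \eqref{eq:ends}. This proves \eqref{eq:CD}.

If $B$ is complete or globally hyperbolic, the optimal plans required in the definitions exist and are monotone. Integrating \eqref{eq:CD} gives the curvature-dimension condition. Essential nonbranching follows from Proposition \ref{prop:unique} with $r=0$ and $r=1$.
\end{proof}

\section{From the fiber to the generalized cone}\label{sec:cones}

In this section $B$ is the interior of the interval $I$. At endpoints of $I$ we use the conventions of \cite[Sec.\ 3]{CKS25}. In particular, a fiber over which $f$ vanishes is collapsed to a \emph{tip}. The part of the cone over $\partial I$ is $\n$-null.

\subsection{Lorentzian cones}

\begin{thm}[From $X$ to ${}^-I\times^N_fX$]\label{th:lor}
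Let $f:I\to[0,\infty)$ be continuous, positive on $B$, and satisfy \eqref{eq:lorhyp}. Then for every $p\in(0,1)$ the cone ${}^-I\times^N_fX$ is timelike $p$-essentially nonbranching and satisfies $\TCD_p(-\kappa N,N+1)$.
\end{thm}

The first inequality in \eqref{eq:lorhyp} makes $f$ locally semiconcave, so the second is meaningful.

\begin{proof}
Causal curves between points over $B$ stay over $B$, so we may ignore $\partial I$. Put $K=-\kappa N$. For smooth $f$, formula \eqref{eq:R} reads
\[
\mathcal R(v,\zeta)=-N\frac{f''}{f}\,(v^2-f^2\zeta^2)+(N-1)\big(\eta+(f')^2-ff''\big)\zeta^2 .
\]
So \eqref{eq:curv} holds and Theorem \ref{th:warped} applies. We now treat general $f$.

\textbf{1.} \emph{Proposition \ref{prop:unique} remains true.} The Cauchy--Schwarz inequality gives $\sqrt{1-f^2v^2}+\lambda v\leq\sqrt{1+\lambda^2/f^2}$. For $t<t'$ and $|z|<\int_t^{t'}1/f$ it follows that
\begin{equation}\label{eq:explicit}
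\ell_S\big((t,0),(t',z)\big)=\min_{\lambda\in\R}\left[\int_t^{t'}\sqrt{1+\lambda^2/f^2}-\lambda z\right].
\end{equation}
The minimum is attained at a unique nondegenerate critical point $\lambda$. By the equality case, the maximizer is unique. Parametrized with constant speed $\ell$, it solves
\[
\dot\alpha=\ell\sqrt{1+\lambda^2/f(\alpha)^2},\qquad\dot z=\ell\lambda/f(\alpha)^2 .
\]
Hence on timelike pairs $C_{r,s}$ is $C^1$ and has a continuous second derivative in $z$. Its first derivatives are given by the momenta
\[
\omega_r=-\ell^{p-1}\sqrt{1+\lambda^2/f(\alpha_r)^2},\qquad\xi=\ell^{p-1}\lambda .
\]
The data $(\alpha_0,\omega_0,\xi)$ determine $\ell$ and $\lambda$, and then the profile, since the equation for $\alpha$ is autonomous with positive right side. Facts (S1) and (S2) hold for continuous $f$ \cite[Thm.\ 3.29]{AGKS23}, as does \eqref{eq:xi}. These are the only properties of $S$ used in the proof of Proposition \ref{prop:unique}. In particular the cone is timelike $p$-essentially nonbranching.

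\textbf{2.} \emph{Smoothing.} Let $B'\Subset B$ be an open interval and $v=\log f$. The singular part of $f''$ is nonpositive, so $v''+(v')^2\leq\kappa$ and $v''\leq\eta e^{-2v}$ in distributions. Let $v_k=v*\phi_k$ be standard mollifications. Jensen's inequality gives $v_k''+(v_k')^2\leq\kappa$. By uniform convergence there are constants $\varepsilon_k\to0$, with sign chosen according to that of $\eta$, such that
\[
v_k''\leq\eta\,(e^{-2v}*\phi_k)\leq\eta\,e^{-2(v_k+\varepsilon_k)}\qquad\text{on }B'.
\]
Thus $f_k=e^{v_k+\varepsilon_k}$ is smooth, satisfies \eqref{eq:lorhyp} on $B'$, and converges uniformly to $f$ there. By Step 1, the time separations and the profiles converge uniformly on compact sets of timelike pairs.

\textbf{3.} \emph{Passage to the limit.} Let $\Pi$ be an optimal plan with $\mu_0,\mu_1\ll\n$, concentrated on a $\sigma$-compact monotone set. Fix $s\in(0,1)$ and $n\geq N+1$. Let $G$ be a compact subset of that set such that $\ell>0$ on $\e_0G\times\e_1G$, and $\rho_i(\gamma_i)\leq R_i$ on $G$ for $i=0,1$. Define $R\in[0,\infty)$ by
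\[
R^{-1/n}=\min_{\e_0G\times\e_1G}\Big[\tau_{K,n}^{(1-s)}(\ell)R_0^{-1/n}+\tau_{K,n}^{(s)}(\ell)R_1^{-1/n}\Big].
\]
The measures $\nu_i=(\e_i)_\sharp(\Pi|_G)$ satisfy $\nu_i\leq R_i\n$. Choose $B'$ containing the base components of $G$. For large $k$, all pairs in $\e_0G\times\e_1G$ are timelike for $f_k$, so there is an optimal plan $\Pi^k$ from $\nu_0$ to $\nu_1$ in ${}^-B'\times_{f_k}^NX$. By Theorem \ref{th:warped},
\[
(\e_s)_\sharp\Pi^k\leq(R+o(1))\,\n .
\]
By Step 2 and properness of $X$, a subsequence of $\Pi^k$ converges to an optimal plan $\Pi^\infty$ for $f$. The plan $\Pi|_G$ is also optimal, since $G$ is calibrated. Their sum is optimal, hence monotone, so Proposition \ref{prop:unique} gives $\Pi^\infty=\Pi|_G$. Thus $(\e_s)_\sharp(\Pi|_G)\leq R\,\n$.

Countably many such sets $G$ cover $\Pi$-almost every geodesic, so $\mu_s\ll\n$. Proposition \ref{prop:unique} at time $s$ then yields $\rho_s(\gamma_s)\leq R$ for $\Pi$-a.e.\ $\gamma\in G$. We can choose the covering sets with diameter at most $\varepsilon$ and with $\rho_i(\gamma_i)\geq(1-\varepsilon)R_i$ on them. Letting $\varepsilon\to0$ proves \eqref{eq:CD}, and hence $\TCD_p(K,N+1)$.
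\end{proof}

\subsection{Metric cones}

\begin{thm}[From $X$ to ${}^+I\times^N_fX$]\label{th:met}
Let $I$ be closed, and let $f:I\to[0,\infty)$ be smooth with $f^{-1}(\{0\})=\partial I$ and satisfy \eqref{eq:methyp}. Then ${}^+I\times_f^NX$ is essentially nonbranching and satisfies $\CD(\kappa N,N+1)$.
\end{thm}

\begin{proof}
Here
\[
\mathcal R(v,\zeta)=-N\frac{f''}fv^2+\big[(N-1)(\eta-(f')^2)-ff''\big]\zeta^2\geq\kappa N(v^2+f^2\zeta^2).
\]
A curve through a tip can be rerouted through a nearby fiber at arbitrarily small cost. So the distance of the cone restricts to \eqref{eq:ell} on $B\times X$. By Theorem \ref{th:warped} and Proposition \ref{prop:unique}, it remains to show that an optimal plan with $\mu_0,\mu_1\ll\n$ avoids the tips. We argue as in \cite{BS11,Ket13}.

Suppose that $0$ is the left endpoint of $I$. The first inequality in \eqref{eq:methyp} and $f>0$ on $B$ imply $f'(0)>0$, and the second gives $f'(0)^2\leq\eta$. By the Bonnet--Myers theorem, $\operatorname{diam}X\leq\pi/\sqrt\eta$. In particular the cone is proper and geodesic. Call two points of $X$ \emph{antipodal} if their distance is $\pi/\sqrt\eta$. Each point has at most one antipode \cite[Sec.\ 4]{Oht07a}.

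For $t,t'\in B$ we have $\ell((t,x),(t',x'))\leq t+t'$. The inequality is strict unless $x,x'$ are antipodal. Indeed, otherwise $f'(0)\met(x,x')<\pi$, and comparison with a flat cone gives a shortcut near the tip.

Let $\gamma,\gamma'$ belong to a monotone set, pass through the tip, and have endpoints over $B$ with $\alpha_0=\alpha_0'=t$. Then
\[
(t+\alpha_1)^2+(t+\alpha'_1)^2\leq\ell(\gamma'_0,\gamma_1)^2+\ell(\gamma_0,\gamma'_1)^2\leq(t+\alpha_1)^2+(t+\alpha'_1)^2 .
\]
So both $\beta_0$ and $\beta'_0$ are antipodal to $\beta_1$, and $\beta_0=\beta_0'$. The initial points of such geodesics thus meet each fiber $\{t\}\times X$ at most once, and form an $\n$-null set. A right endpoint is treated in the same way.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A characterization for Lorentzian cones}

\begin{cor}\label{cor:char}
Let $X$ be essentially nonbranching, $N>1$ and $p\in(0,1)$. Let $f:I\to[0,\infty)$ be smooth with $f^{-1}(\{0\})=\partial I$, and assume that $\eta_f=\sup_I\{ff''-(f')^2\}$ is finite. The following are equivalent.
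\begin{enumerate}
\item[(i)] ${}^-I\times_f^NX$ is timelike $p$-essentially nonbranching and satisfies $\TCD_p(-\kappa N,N+1)$.
\item[(ii)] $f''\leq\kappa f$, and $X$ satisfies $\CD(\eta_f(N-1),N)$.
\end{enumerate}
\end{cor}

\begin{proof}
That (i) implies (ii) is \cite[Thm.\ 6.1]{CKS25}, as stated in Section 6 of that paper. The converse is Theorem \ref{th:lor}.
\end{proof}

Cones over nonbranching spaces are timelike nonbranching. Hence a nonbranching $X$ satisfies $\CD(-(N-1),N)$ if and only if its Minkowski cone ${}^-[0,\infty)\times^N_{\mathrm{id}}X$ satisfies $\TCD_p(0,N+1)$. This is \cite[Conj.\ 7.3]{CKS25} for nonbranching fibers. The corollary also shows that (i) does not depend on $p$; a general result of this kind is announced in \cite{Akd26}.

\begin{rem}[The constant]
The characterization proposed in \cite[Conj.\ 7.2]{CKS25} has $\sup_I\{\kappa f^2-(f')^2\}$ in place of $\eta_f$. This larger constant is sufficient by Theorem \ref{th:lor}, but it is not necessary. Take $I=\R$ and $f=2+\cos t$. The least admissible $\kappa$ is $1$, and $ff''-(f')^2=-1-2\cos t$. So $\eta_f=1$, while $\sup\{f^2-(f')^2\}=9$. The cone over the unit sphere $\mathbb S^N$ satisfies $\TCD_p(-N,N+1)$, although $\mathbb S^N$ does not satisfy $\CD(9(N-1),N)$. A similar phenomenon for sectional curvature is noted in \cite{Ket26}.
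\end{rem}

\subsection{Fibers with the measure contraction property}

The next corollary answers \cite[Question 5.8]{CKS25}. For Euclidean cones it is due to Ohta \cite{Oht07b}, who does not need a nonbranching assumption.

\begin{cor}
Let $X$ be an essentially nonbranching $\MCP(\eta(N-1),N)$ space, let $I$ be closed, and let $f:I\to[0,\infty)$ be smooth with $f^{-1}(\{0\})=\partial I$. Under \eqref{eq:lorhyp}, ${}^-I\times_f^NX$ satisfies $\TMCP(-\kappa N,N+1)$. Under \eqref{eq:methyp}, ${}^+I\times_f^NX$ satisfies $\MCP(\kappa N,N+1)$.
\end{cor}

\begin{proof}
By time reversal, it suffices to prove \eqref{eq:CD} without its last term when $\mu_0\ll\n$ and $\mu_1$ is a Dirac mass. If its atom is a tip, the geodesics are radial, and the inequality is the one for the weighted interval $(I,f^Ndt)$. It follows from $f''\pm\kappa f\leq0$. Otherwise the plan avoids the tips, since the argument for this in Section \ref{sec:cones} uses only $\mu_0\ll\n$ and the measure contraction property of $X$. Geodesics with a common endpoint form a monotone set. So Proposition \ref{prop:contract} gives the inequality, as in the proof of Corollary \ref{cor:dens}.
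\end{proof}

\subsection{Black holes with nonsmooth cross sections}

Let $N\geq2$ be an integer. The maximally extended Schwarzschild--Tangherlini spacetime of dimension $N+2$ is $B\times_f\mathbb S^N$, where $B$ is the globally hyperbolic Kruskal plane and $f$ is the area radius. It is Ricci flat, so $\mathcal R\equiv0$ for $\eta=1$. By Theorem \ref{th:warped}, the space $B\times^N_fX$ satisfies $\TCD_p(0,N+2)$ for every essentially nonbranching $\CD(N-1,N)$ space $X$ and every $p\in(0,1)$. This includes all $\RCD(N-1,N)$ spaces, as well as reversible Finsler manifolds with the corresponding weighted Ricci bound.

\end{document}
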